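\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aut}{\mathrm{Aut}}

\begin{document}

\title{Characteristic measures from generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frisch and Tamuz proved that every zero entropy shift carries a probability measure that is preserved by all of its automorphisms. We give a short proof of this theorem, in its general form for finitely generated groups. The measure is a limit of ratios of generating functions, and its invariance comes from shifting the index of a sum.
\end{abstract}

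\maketitle

\section{Introduction}

Let $G$ be a countable group and $A$ a finite set, and let $G$ act on the compact space $A^G$ by $(g\sigma)(x)=\sigma(g^{-1}x)$. A {\em shift} $(G,\Sigma)$ is the restriction of this action to a non-empty, closed, invariant set $\Sigma$. The homeomorphisms of $\Sigma$ that commute with the action form the automorphism group $\aut(G,\Sigma)$.

\begin{definition}[Frisch and Tamuz \cite{FT}]
A {\em characteristic measure} of $(G,\Sigma)$ is a Borel probability measure on $\Sigma$ that is preserved by every element of $\aut(G,\Sigma)$.
\end{definition}

Automorphism groups of shifts need not be amenable, so one cannot in general find such a measure by averaging over the group.

Write $\sigma_F$ for the restriction of $\sigma$ to a finite set $F\subseteq G$. For any $U\subseteq\Sigma$ let
\begin{align*}
  N_U(F)=\big|\{\sigma_F \,:\, \sigma\in U\}\big|
\end{align*}
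be the number of patterns that $U$ displays on $F$. When $G=\Z$, the {\em entropy} $h(\Sigma)$ is the infimum of $\frac1r\log N_\Sigma(\{1,\dots,r\})$ over $r\geq 1$; by subadditivity it is also the limit. The purpose of this note is to give a simpler proof of the main result of \cite{FT}.

\begin{theorem}[Frisch and Tamuz]
\label{thm:zero}
Every shift $(\Z,\Sigma)$ of zero entropy has a characteristic measure.
\end{theorem}

This is the case $G=\Z$ of their next theorem, which is the one we prove. Here $B_r$ is the ball of radius $r$ about the identity, in the word metric of some fixed finite generating set.

\begin{theorem}[Frisch and Tamuz]
\label{thm:main}
If $G$ is finitely generated and the shift $(G,\Sigma)$ satisfies
\begin{align*}
  \liminf_{r\to\infty}\frac1r\log N_\Sigma(B_r)=0,
\end{align*}
then it has a characteristic measure.
\end{theorem}

The idea is easiest to see over $\Z$. Zero entropy makes the series
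\begin{align*}
  P(U)=\sum_{r\geq0}t^rN_U(B_r)
\end{align*}
converge for $0<t<1$. If an automorphism $\varphi$ reads $k$ letters to each side, then $N_{\varphi(U)}(B_r)\leq N_U(B_{r+k})$, and so
\begin{align*}
  t^kP(\varphi(U))\leq P(U).
\end{align*}
Dividing by $P(\Sigma)$ and letting $t\to1$ gives a measure that no automorphism can increase, and which is therefore characteristic. Since Theorem~\ref{thm:main} assumes only a $\liminf$, its proof uses partial sums of this series.

The proof in \cite{FT} is the only earlier one that we know of. It first extracts radii $r_n$ for which $N_\Sigma(B_{r_n+i})/N_\Sigma(B_{r_n})\to1$ for all $i$ at once, and chooses a representative point for each pattern on $B_{r_n}$. For each automorphism it then builds an induced map on patterns and a section of this map, and counts the overlap of the section with the representatives. This shows that the automorphism almost permutes the patterns, which yields a total variation estimate. We keep from \cite{FT} the plan of counting patterns and passing to a limit, and the use of memory sets. The steps just listed are no longer needed: summing over the radii replaces them by the one inequality above.

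The tools we use are classical. Normalizing a series and approaching its critical exponent is Patterson's construction of conformal measures \cite{Patterson} (see also Sullivan \cite{Sullivan}), and our argument follows the familiar principle that a conformal measure of dimension zero is invariant. Pearson and Bellissard \cite{PB} define measures on ultrametric Cantor sets by a similar ratio of series. Measuring a set by its covering numbers goes back to Haar \cite{Haar}, and measures built from the complexity functions of a single map were studied by Afraimovich and Glebsky \cite{AG}. Our contribution is to apply Patterson's device to automorphisms of shifts.

\subsection{Positive entropy}
Frisch and Tamuz asked whether Theorem~\ref{thm:zero} holds without the entropy assumption. To our knowledge this is still open. The answer is positive for several classes of shifts that are well approximated by shifts of finite type \cite{CK,CKP,CCKP}, while there are minimal non-symbolic systems with no characteristic measure \cite{FSZ}. For an arbitrary shift over $\Z$, our proof gives a measure whose failure to be characteristic is bounded in terms of the entropy.

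\begin{theorem}
\label{thm:positive}
Every shift $(\Z,\Sigma)$ carries a Borel probability measure $\nu$ with the following property. If $\varphi\in\aut(\Z,\Sigma)$ and $\varphi(\sigma)(0)$ depends only on $\sigma(-k),\dots,\sigma(k)$, then for every Borel set $U$
\begin{align*}
  \nu(\varphi(U))\leq e^{2kh(\Sigma)}\nu(U).
\end{align*}
\end{theorem}

\section{Proofs}

Fix a shift $(G,\Sigma)$. By compactness, membership in a clopen subset of $\Sigma$ depends on finitely many coordinates; in particular there are only countably many clopen sets. Also by compactness, no clopen set is a disjoint union of infinitely many non-empty clopen sets. Hence, by Carath\'eodory's extension theorem, a finitely additive probability measure on the clopen sets extends uniquely to a Borel probability measure.

Clearly $N_U(F)$ is non-decreasing in both $U$ and $F$. We need two more of its properties. The set $K$ in the second is a {\em memory set} of $\varphi$, as in the Curtis--Hedlund--Lyndon theorem \cite{Hedlund}.

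\begin{lemma}
\label{lem:count}
\leavevmode
\begin{enumerate}
\item If $U,V\subseteq\Sigma$ are disjoint and clopen, then there is a finite $E\subseteq G$ such that $N_{U\cup V}(F)=N_U(F)+N_V(F)$ for all finite $F\supseteq E$.
\item If $\varphi\in\aut(G,\Sigma)$, then there is a finite $K\subseteq G$ such that $N_{\varphi(U)}(F)\leq N_U(FK)$ for all $U\subseteq\Sigma$ and all finite $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $E$ so that $\sigma_E$ determines whether $\sigma\in U$. Then $U$ and $V$ share no pattern on $F$.

(2) By continuity there is a finite $K$ such that $\sigma_K$ determines the value of $\varphi(\sigma)$ at the identity $e$. Since $\varphi(\sigma)(g)=\varphi(g^{-1}\sigma)(e)$, the pattern $\sigma_{FK}$ determines $\varphi(\sigma)_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq1$ define $t_n\in(0,1]$ by $t_n^{\,n}N_\Sigma(B_n)=1$, and set
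\begin{align*}
  P_n(U)=\sum_{r=0}^n t_n^{\,r}N_U(B_r).
\end{align*}
The hypothesis says exactly that $t_n\to1$ along a subsequence. Along it, $P_n(\Sigma)\geq1+t_n+\dots+t_n^{\,n}\to\infty$. Pass to a further subsequence so that
\begin{align*}
  \nu(U)=\lim_n\frac{P_n(U)}{P_n(\Sigma)}
\end{align*}
exists for every clopen $U$. If $U$ and $V$ are disjoint and clopen, then $P_n(U)+P_n(V)-P_n(U\cup V)$ is bounded in $n$, since by Lemma~\ref{lem:count}(1) only a fixed finite set of radii contributes to it. So $\nu$ is finitely additive, and extends to a Borel probability measure.

Let $\varphi$ be an automorphism. By Lemma~\ref{lem:count}(2) there is a $k$ such that $N_{\varphi(U)}(B_r)\leq N_U(B_{r+k})$ for all $r$ and $U$. Therefore
\begin{align}
\label{eq:shift}
  t_n^{\,k}P_n(\varphi(U))=\sum_{r=0}^n t_n^{\,r+k}N_{\varphi(U)}(B_r)\leq P_n(U)+k.
\end{align}
Indeed, the terms with $r+k\leq n$ sum to at most $P_n(U)$, and there are at most $k$ other terms, each at most $t_n^{\,n}N_\Sigma(B_n)=1$.

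Dividing \eqref{eq:shift} by $P_n(\Sigma)$ and taking the limit gives $\nu(\varphi(U))\leq\nu(U)$ for every clopen $U$. Applying this to $\varphi^{-1}$ and $\varphi(U)$ gives equality. By the uniqueness of the extension, $\varphi$ preserves $\nu$.
\end{proof}

This completes the proof of Theorems~\ref{thm:zero} and~\ref{thm:main}. We end with two by-products.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Take $B_r=\{-r,\dots,r\}$, and define $t_n$ and $P_n$ as above. Now $t_n\to e^{-2h(\Sigma)}$. Since $N_\Sigma(B_r)\geq e^{(2r+1)h(\Sigma)}$, for each fixed $r$ the term $t_n^{\,r}N_\Sigma(B_r)$ tends to a limit that is at least $1$. Hence we still have $P_n(\Sigma)\to\infty$, and we obtain $\nu$ as before. In the limit, \eqref{eq:shift} becomes $e^{-2kh(\Sigma)}\nu(\varphi(U))\leq\nu(U)$ for clopen $U$. The monotone class theorem extends this to Borel sets.
\end{proof}

Frisch and Tamuz deduce Theorem~\ref{thm:main} from a criterion that applies to all countable groups \cite[Proposition 2.1]{FT}. We did not need this criterion, but it too follows quickly from Lemma~\ref{lem:count}.\footnote{We state it with the sets $F_nK$, which are the ones used in their proof. The statement in the arXiv version of \cite{FT} has $KF_n$.}

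\begin{proposition}[Frisch and Tamuz]
Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets that exhaust $G$. If $\liminf_n N_\Sigma(F_nK)/N_\Sigma(F_n)=1$ for every finite $K\ni e$, then $(G,\Sigma)$ has a characteristic measure.
\end{proposition}

\begin{proof}
These ratios are at least $1$ and are non-decreasing in $K$, so along a diagonal subsequence they tend to $1$ for every $K\ni e$. Pass to a further subsequence so that $\nu(U)=\lim_n N_U(F_n)/N_\Sigma(F_n)$ exists for every clopen $U$. By Lemma~\ref{lem:count}(1) this defines a probability measure. Given $\varphi$, take $K\ni e$ as in Lemma~\ref{lem:count}(2). For clopen $U$ and large $n$,
\begin{align*}
  N_{\varphi(U)}(F_n)+N_{\Sigma\setminus U}(F_n)\leq N_U(F_nK)+N_{\Sigma\setminus U}(F_nK)=N_\Sigma(F_nK).
\end{align*}
Dividing by $N_\Sigma(F_n)$ and taking the limit gives $\nu(\varphi(U))\leq\nu(U)$, and we conclude as in the proof of Theorem~\ref{thm:main}.
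\end{proof}

\end{document}
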